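\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Loc}{\mathsf{Loc}}

\title{Canonical tree-decompositions and their essential parts:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof that every finite graph has a canonical
tree-decomposition of adhesion~$<k$ which efficiently distinguishes all its
$k$-profiles, and whose parts include every $k$-block that is a part of any
tree-decomposition of adhesion~$<k$. The decomposition is defined in one step,
by a strictly submodular perturbation of the order of a separation. We also
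shorten the proof of the known bounds on the number of inessential parts.
\end{abstract}

\section*{Introduction}

Given a positive integer~$k$, a set of at least $k$ vertices in a graph~$G$ is
a \emph{$k$-block} if no separation of~$G$ of order~$<k$ separates two of its
vertices, and it is maximal with this property. A $k$-block selects one side of
each such separation, the side containing it. The tangles of order~$k$ of
Robertson and Seymour~\cite{GMX} also select sides, although they need not come
from a set of vertices. Both kinds of selection are examples of
\emph{$k$-profiles}~\cite{Profiles}.

Carmesin, Diestel, Hamann and Hundertmark~\cite{PartI} proved that the
$k$-profiles of a finite graph can be distinguished by a tree-decomposition
that is \emph{canonical}, which means that its construction commutes with
isomorphisms. In~\cite{PartII} they asked whether a part containing a $k$-block
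can be made equal to that block. Some $k$-blocks are not a part of any
tree-decomposition of adhesion~$<k$. The central result stated
in~\cite{PartII}, conjectured in its first version and proved by Carmesin and
Gollin~\cite{CG}, says that these are the only exceptions:

\begin{quote}\em
Every finite graph has a canonical tree-decomposition of adhesion~$<k$ that
distinguishes all its $k$-profiles efficiently, and that has among its parts
every $k$-block which is a part of some tree-decomposition of adhesion~$<k$.
\end{quote}

\noindent
Our aim is to prove this theorem from first principles.

Both earlier proofs take as input a theorem providing a canonical decomposition
that distinguishes the profiles. Carmesin and Gollin combine it with a theory
of `almost nested' sets of separations and a method for gluing decompositions
of torsos. Albrechtsen~\cite{Albrechtsen} found a much shorter argument: she
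uses that the given decomposition is tight to refine each part containing one
of the relevant blocks by a star of new separations. The input theorem has
itself received shorter proofs, by Elbracht, Kneip and Teegen~\cite{EKT} and,
for tangles, by Carmesin and Kurkofka~\cite{CK}.

We need neither that theorem nor a refinement step. Give a separation $(A,B)$
the weight
$$|A\cap B|-\varepsilon\,(|A|-|B|)^2$$
for a small $\varepsilon>0$. Thus we prefer small separators and, among
separations of equal order, unbalanced sides. For every two profiles take the
lightest separations that distinguish them. For every block~$X$ to be displayed
and every vertex $v\notin X$, take the lightest separations that cut $v$
off~$X$ by a separator inside~$X$. It turns out that all these separations are
already nested.

The method closest to ours is that of Carmesin and Kurkofka~\cite{CK}, whose
construction also takes one step. Our `stable' separations are modelled on
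their axiom for entanglements, and Lemma~\ref{nested} is a version of their
corner argument. They choose between separations of equal order by counting
crossings, an idea also used by Dunwoody and Kr\"on~\cite{DK}. An explicit
weight makes crossing numbers, the lemmas on what a corner can cross, and the
case analysis unnecessary. Breaking ties between separations is an old
device~\cite{GMX}, see also~\cite{vBD}, but breaking all of them destroys
canonicity. Preferring small sides is familiar from minimum edge cuts with a
fixed source; see \cite[Lemma~5.2]{AKT}. What appears to be new here is the use
of the weight above for canonical decompositions, and the observation that one
uncrossing lemma then serves profiles and blocks together.

Section~\ref{trees} contains the definitions and, for completeness, the
standard passage from nested separations to a tree. In Section~\ref{weights} we
define our nested set and show that it distinguishes the profiles. In
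Section~\ref{junk} we show that it displays the blocks, which finishes the
proof. Section~\ref{count}, which is not needed for this, treats the other
theme of~\cite{PartII}, the number of parts in which no profile lives.

Terms not defined here can be found in~\cite{Diestel}. From now on $k\ge1$ is
fixed, and $G=(V,E)$ is a finite graph with $n\ge k$ vertices.\footnote{Smaller
graphs have no $k$-blocks and no $k$-profiles in the sense of~\cite{PartI}.}

\section{Separations and their decomposition trees}\label{trees}

A \emph{separation} is a pair $s=(A,B)$ with $A\cup B=V$ such that no edge joins
$A\sm B$ to $B\sm A$. Its \emph{separator} is $A\cap B$, its \emph{order} is
$|s|:=|A\cap B|$, and its \emph{inverse} is $s^*:=(B,A)$. We write $S_k$ for the
set of separations of order~$<k$. Given another separation $t=(C,D)$, let
$$s\le t\ :\Leftrightarrow\ A\sub C\text{ and }B\supseteq D,
\qquad\quad s\vee t:=(A\cup C,\,B\cap D).$$
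Then $s\vee t$ is a separation with $s,t\le s\vee t$, and $s\le t$ is equivalent
to $t^*\le s^*$. We call $s$ \emph{proper} if $A\ne V\ne B$, that is, if $s$ and
$s^*$ are incomparable. Two separations $s,t$ are \emph{nested} if $s$ is
comparable with $t$ or with~$t^*$; otherwise they \emph{cross}. A
\emph{separation system} is a set of separations closed under taking inverses.
It is \emph{proper} if its elements are, and \emph{nested} if they are pairwise
nested.

An \emph{orientation} of a separation system~$S$ is a subset~$O$ containing
exactly one of $s,s^*$ for each $s\in S$. It is \emph{consistent} if $t\in S$
and $t\le s\in O$ imply $t\in O$. A \emph{$k$-profile} is a consistent
orientation $P$ of~$S_k$ such that
\begin{equation}
s,t\in P\ \text{ and }\ s\vee t\in S_k\quad\Rightarrow\quad s\vee t\in P.\tag{P}
\end{equation}
A $k$-block~$X$ lies on exactly one side of each separation in~$S_k$, and
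$P_k(X):=\{(A,B)\in S_k: X\sub B\}$ is a $k$-profile. By their maximality,
distinct $k$-blocks give distinct $k$-profiles. A separation~$s$
\emph{distinguishes} two $k$-profiles if one contains $s$ and the other
contains~$s^*$. It does so \emph{efficiently} if no separation of smaller order
distinguishes them.

An oriented edge $xy$ of the tree $T$ of a tree-decomposition \emph{induces} the
separation $(A,B)$ in which $A$ and $B$ are the unions of the parts in the
components of $T-xy$ containing $x$ and~$y$, respectively. Its separator is the
\emph{adhesion set} $V_x\cap V_y$. The decomposition has \emph{adhesion}~$<k$
if all these separations lie in~$S_k$, and it \emph{distinguishes} two profiles
(efficiently) if one of them does.

Given a nested proper separation system~$N$, let $T(N)$ be the graph on the
consistent orientations of~$N$ in which two are adjacent if they differ on
exactly one pair $\{s,s^*\}$. To each node $O$ assign the part
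$$V_O:=\{v\in V: v\in B\text{ for all }(A,B)\in O\}.$$
The following is well known~\cite{CDHS,PartII,GMX}.

\begin{lem}\label{tree}
The graph $T(N)$ with the parts $V_O$ is a tree-decomposition of~$G$. For each
$s\in N$ it has exactly one oriented edge $OO'$ with $s^*\in O$ and $s\in O'$,
and this edge induces~$s$.
\end{lem}

\begin{proof}
We use induction on~$|N|$, the case $N=\emptyset$ being trivial. Let $s=(A,B)$
be minimal in~$N$, let $N':=N\sm\{s,s^*\}$, and denote the parts of $T(N')$
by~$V'_O$. As $N$ is nested and $s$ is minimal, each $t\in N'$ satisfies
$t\le s^*$ or $t^*\le s^*$. It cannot satisfy both, as $s$ is proper. So
$O_0:=\{t\in N':t\le s^*\}$ is a node of~$T(N')$.

Every node $O$ of $T(N')$ extends to the node $O\cup\{s\}$ of~$T(N)$, by the
minimality of~$s$, while $O\cup\{s^*\}$ is consistent if and only if $O=O_0$.
Hence $T(N)$ arises from $T(N')$ by attaching a new leaf to~$O_0$.

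By the definition of $O_0$ we have $A\sub V'_{O_0}$. Every other node $O$ of
$T(N')$ contains some $t\ge s$, so $V'_O\sub B$. Thus the new leaf has
part~$A$, its neighbour has part $V'_{O_0}\cap B$, and all other parts are
unchanged and lie in~$B$. Since $(A,B)$ is a separation, this is again a
tree-decomposition. The new edge induces~$s$, and the old edges induce the same
separations as before.
\end{proof}

If $N\sub S_k$, every $k$-profile $P$ determines a node $P\cap N$ of~$T(N)$. We
say that $P$ \emph{inhabits} this node.

\section{Weighing the separations}\label{weights}

Let $\varepsilon:=1/(n^2+1)$. For a separation $s=(A,B)$ put $d(s):=|A|-|B|$,
and define its \emph{weight} as
$$w(s):=|s|-\varepsilon\,d(s)^2.$$
Then $w(s^*)=w(s)$ and $|s|-1<w(s)\le|s|$, so separations of smaller order are
lighter. Note also that $s<t$ implies $d(s)<d(t)$.

\begin{lem}\label{strict}
If $s$ and $t$ cross, then $w(s\vee t)+w(s^*\vee t^*)<w(s)+w(t)$.
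\end{lem}

\begin{proof}
Let $s=(A,B)$ and $t=(C,D)$, so that $s^*\vee t^*=(B\cup D,A\cap C)$. The order
of a separation is the sum of the sizes of its sides minus~$n$, and hence
$|s\vee t|+|s^*\vee t^*|=|s|+|t|$. With $a:=d(s)$, $b:=d(t)$ and
$m:=d(s\vee t)$ we have $d(s^*\vee t^*)=m-a-b$. So the right-hand side of our
inequality exceeds the left by
$$\varepsilon\big(m^2+(m-a-b)^2-a^2-b^2\big)=2\varepsilon\,(m-a)(m-b).$$
This is positive, because $s$ and $t$ are incomparable and therefore both
strictly smaller than $s\vee t$.
\end{proof}

Call $s\in S_k$ \emph{stable} if
$$\max\{\,w(s\vee t),\,w(s\vee t^*)\,\}\ge w(s)\qquad\text{for all }t\in S_k.$$
Informally, however $t$ cuts the side $B$ of $s=(A,B)$ in two, one of the pieces
is at least as expensive to split off as $B$ itself. Our decomposition will be
the one given by the proper separation system
$$N_k:=\{\,s\in S_k: s\text{ is proper, and both $s$ and $s^*$ are stable}\,\}.$$

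\begin{lem}\label{nested}
$N_k$ is nested.
\end{lem}

\begin{proof}
Suppose that $s,t\in N_k$ cross, with $w(s)\le w(t)$ say. As $t$ is stable we may
assume, replacing $s$ with $s^*$ if necessary, that $w(s\vee t)\ge w(t)$. Then
$$w(s^*\vee t^*)<w(s)\le w(t)$$
by Lemma~\ref{strict}. The stability of $s^*$ now gives $w(s^*\vee t)\ge w(s)$,
and that of $t^*$ gives $w(s\vee t^*)\ge w(t)$. The sum of these two
inequalities contradicts Lemma~\ref{strict} for $s$ and~$t^*$.
\end{proof}

\begin{lem}\label{profiles}
Let $P,Q$ be distinct $k$-profiles. Every separation $s$ of least weight among
those distinguishing them lies in~$N_k$, and distinguishes them efficiently.
\end{lem}

\begin{proof}
Efficiency holds since separations of smaller order are lighter. Assume that
$s\in P$ and $s^*\in Q$. By consistency, neither $s\le s^*$ nor $s^*\le s$, so
$s$ is proper. By symmetry it remains to show that $s$ is stable.

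Let $t\in S_k$ be given, with $t\in P$ say. If $w(s\vee t)<w(s)$, then
$s\vee t\in S_k$, so $s\vee t\in P$ by~(P). And $(s\vee t)^*\in Q$, since
$(s\vee t)^*\le s^*\in Q$. Thus $s\vee t$ distinguishes $P$ and~$Q$, contrary to
the choice of~$s$.
\end{proof}

\section{Displaying the blocks}\label{junk}

Call a $k$-block $X$ \emph{separable} if every component $K$ of $G-X$ has fewer
than $k$ neighbours in~$X$.\footnote{This is the hypothesis of
\cite[Theorem~3.2]{PartII} in the form given to it in \cite[Lemma~4.1]{CG}. The
wording in~\cite{PartII} refers to tight separations only. It has to be read as
covering all the components, including those whose neighbourhood is all
of~$X$, since the condition stated here is necessary for $X$ to be a part.}
Every $k$-block that is a part $V_x$ of a tree-decomposition of adhesion~$<k$ is
separable. Indeed, all the parts meeting $K$ belong to one component of $T-x$,
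so the neighbours of $K$ lie in one adhesion set.

\begin{lem}\label{blocks}
For every separable $k$-block $X$ and every vertex $v\notin X$ there is a
separation $(A,B)\in N_k$ with $X\sub B$ and $v\notin B$.
\end{lem}

\begin{proof}
Consider the set
$$F:=\{\,(A,B)\in S_k: A\cap B\sub X\sub B\text{ and }v\notin B\,\}.$$
It is non-empty: if $K$ is the vertex set of the component of $G-X$
containing~$v$, and $\partial K$ is its neighbourhood, then
$(K\cup\partial K,V\sm K)\in F$. Choose $s=(A,B)\in F$ of least weight, and let
$Z:=A\cap B$. Then $s$ is proper, since $v\notin B$ and
$\emptyset\ne X\sm Z\sub V\sm A$.

To see that $s$ and $s^*$ are stable, let $t=(C,D)\in S_k$ be given. We may
assume that $X\sub D$. Then $Z\sub D$, so the separators of both
$$s\vee t=(A\cup C,B\cap D)\qquad\text{and}\qquad s^*\vee t=(B\cup C,A\cap D)$$
contain~$Z$.

If the separator of $s\vee t$ is larger than~$Z$, then $s\vee t$ is heavier
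than~$s$. If it equals~$Z$, then $s\vee t\in F$. In either case
$w(s\vee t)\ge w(s)$, so $s$ is stable.

If the separator of $s^*\vee t$ is larger than~$Z$, then $w(s^*\vee t)>w(s)$, as
desired. If it equals~$Z$, then $A\cap C\cap D\sub Z$. Hence the separators of
$$(A\cap D,B\cup C)\qquad\text{and}\qquad(A\cap C,B\cup D)$$
are both contained in~$Z$. Moreover, our vertex $v\in A\sm B$ does not lie in
$C\cap D$, so it avoids $B\cup C$ or $B\cup D$. One of these two separations
therefore lies in~$F$ and has weight at least~$w(s)$. As they are the inverses of
$s^*\vee t$ and $s^*\vee t^*$, this shows that $s^*$ is stable.
\end{proof}

\begin{thm}\label{main}
The tree $T(N_k)$ with the parts $V_O$ is a canonical tree-decomposition of~$G$
of adhesion~$<k$ such that
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item every two distinct $k$-profiles, and in particular every two distinct
$k$-blocks or tangles of order~$k$, are distinguished efficiently;
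\item every separable $k$-block, and in particular every $k$-block that is a
part of some tree-decomposition of adhesion~$<k$, is equal to the unique part
containing it.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{nested} and~\ref{tree} this is a tree-decomposition whose edges
induce precisely the separations in~$N_k\sub S_k$. It is canonical, since the
definitions of $w$, $N_k$ and $T(N_k)$ involve no choices. Assertion~(i) follows
from Lemma~\ref{profiles}.

For~(ii), let $X$ be a separable $k$-block and let $O:=P_k(X)\cap N_k$. Then
$X\sub V_O$ by the definition of~$V_O$, and $V_O\sub X$ by Lemma~\ref{blocks}.
No other part contains~$X$, since no adhesion set does.
\end{proof}

The weight is needed in Lemma~\ref{blocks} even when all the orders involved are
equal, as the following graph from \cite[Example~4]{PartII} shows.

\begin{ex}
Let $k\ge2$, and let $Z_1,Z_2$ be distinct sets of $k-1$ vertices in a large
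complete graph~$K$. Attach large complete graphs $K_1$, $K_2$ and~$K_{12}$ along
$Z_1$, $Z_2$ and $Z_1\cap Z_2$, respectively, and let $v\in K\sm(Z_1\cup Z_2)$.
For $X=K_1$ the set $F$ consists of two separations of order~$k-1$,
$$(K\cup K_2,\,K_1\cup K_{12})\qquad\text{and}\qquad(K\cup K_2\cup K_{12},\,K_1).$$
The first is the obvious one, which cuts off the component containing~$v$. But
it crosses its counterpart for $X=K_2$. By Lemma~\ref{nested}, whatever the
sizes of the four complete graphs, the weight rejects the obvious separation for
at least one of $K_1$ and~$K_2$.
\end{ex}

Theorems 3.1\,(ii) and~3.4 of~\cite{PartII} give conditions under which a
$k$-block is a part of a suitable decomposition of adhesion~$<k$. All these
blocks are separable, so they are parts of~$T(N_k)$ too. Our argument does not
address the refinement of a prescribed decomposition, for which
see~\cite{Albrechtsen,PartII}, nor the variants for profiles of mixed order or
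infinite graphs in~\cite{Albrechtsen,CG}.

\section{Counting the inessential parts}\label{count}

Let $\cP$ be a set of $p\ge1$ $k$-profiles, and call a node \emph{essential} if a
profile from~$\cP$ inhabits it. If we only wish to distinguish~$\cP$, we can
replace $N_k$ with the set $N(\cP)$ of those separations that have least weight
among all that distinguish some given two profiles in~$\cP$. By
Lemma~\ref{profiles} this is a subset of~$N_k$, so it is nested. Sharp bounds on
the size of the nested systems $N_{\Ext^k}(\cP)$ and $N_{\Loc^k}(\cP)$, which are
computed by two algorithms from~\cite{PartI} and also distinguish~$\cP$, were
proved in \cite[Theorem~2.2]{PartII}. A single count yields these bounds for all
three systems.

Start with the partition $\{\cP\}$ of~$\cP$. A \emph{step} consists of a current
class~$\cQ$ and a nested separation system $L\sub S_k$ such that, for every
$s\in L$,
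\begin{enumerate}[(a)]\itemsep=0pt
\item $s$ distinguishes two profiles in~$\cQ$ (and hence is proper);
\item $s$ or $s^*$ is maximal in $P\cap L$ for some $P\in\cQ$.
\end{enumerate}
The step replaces $\cQ$ with the classes of its profiles that agree on~$L$. Call
it \emph{extremal} if, for every $s\in L$, one of $s,s^*$ is maximal in~$L$ and
lies in exactly one profile from~$\cQ$. The first part of the next proof adapts
the tree count in \cite[Lemma~2.1]{PartII} to a single step.

\begin{lem}\label{steps}
The systems $L$ of any sequence of steps contain at most $4(p-1)$ separations in
total, and at most $2p$ if all the steps are extremal.
\end{lem}

\begin{proof}
Suppose that a step splits $\cQ$ into $q$ classes, so that the profiles in $\cQ$
inhabit $q$ nodes of~$T(L)$. By~(a) these include all the leaves. By~(b) they
include an end of every edge, since inverting a maximal element of a consistent
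orientation of~$L$ leaves it consistent. Root $T(L)$ at an inhabited node. Then
every uninhabited node has an inhabited child, so there are at most $q-1$
uninhabited nodes. Hence $T(L)$ has at most $2(q-1)$ edges, and
$|L|\le4(q-1)$. The step raises the number of classes by $q-1$, and this number
never exceeds~$p$. The first bound follows.

In an extremal step, charge each pair $\{s,s^*\}\sub L$ to the unique profile
in~$\cQ$ that contains a member of the pair as in the definition. This profile
then forms a class by itself, so it is not charged in any later step. Nor is it
charged twice in this step: distinct maximal elements $s,t$ of the nested
system~$L$ satisfy $t^*\le s$, so no profile contains both. There are thus at
most $p$ pairs.
\end{proof}

\begin{thm}\label{bounds}
Let $N$ be one of $N(\cP)$, $N_{\Ext^k}(\cP)$ and $N_{\Loc^k}(\cP)$.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item We have $2(p-1)\le|N|\le4(p-1)$, so $T(N)$ has at most $p-1$ inessential
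nodes.
\item If $G$ is $(k-1)$-connected and $N$ is one of the first two systems, then
$|N|\le2p$, so $T(N)$ has at most one inessential node.
\end{enumerate}
\end{thm}

\begin{proof}
The tree $T(N)$ has $|N|/2+1$ nodes, of which exactly $p$ are essential. This
gives the lower bound. For the upper bounds we obtain $N$ from a sequence of
steps and apply Lemma~\ref{steps}.

For $N(\cP)$, go through the weights $\lambda$ occurring in $S_k$ in increasing
order. When we reach~$\lambda$, the classes will consist of the profiles that
agree on all separations of weight~$<\lambda$. For each such class~$\cQ$, let $L$
be the set of separations of weight~$\lambda$ that distinguish two profiles
in~$\cQ$. The union of all these sets $L$ is~$N(\cP)$, and each satisfies~(a).
The elements of $L$ have equal order, and hence equal~$|d|$. So those $s\in L$
with $d(s)\ge0$ are maximal in~$L$, which gives~(b).

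If $G$ is $(k-1)$-connected, all the separations in $N(\cP)$ have order~$k-1$.
Suppose that some $s\in L$ with $d(s)\ge0$ lies in two profiles from~$\cQ$. These
are distinguished by some $t\in N(\cP)$, and $w(t)\ge\lambda$. By consistency,
neither $t\le s$ nor $t^*\le s$. As $s$ and $t$ are nested, we thus have $s<t$ or
$s<t^*$. But then $|d(t)|>d(s)\ge0$ and hence $w(t)<\lambda$, a contradiction. So
all the steps are extremal.

The algorithms $\Ext^k$ and $\Loc^k$ proceed in steps by their definition
in~\cite{PartI}, which we recall as far as we need it. Each time, they hold a
class $\cQ$ of profiles not yet distinguished and a system $R$ of separations
each of which distinguishes two of them.\footnote{Formally, they work with the
truncations $P\cap S_\ell$ for $\ell=1,\dots,k$ in turn. This does not affect
(a) or~(b), since $R\sub S_\ell$ at that stage. If $G$ is $(k-1)$-connected,
separations are selected only for $\ell=k$, and then $R$ distinguishes every two
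profiles in~$\cQ$.}
They select a nested set of separations from~$R$, together with their inverses,
and continue with the resulting classes. The separations selected by $\Loc^k$ are
maximal in $P\cap R$ for some $P\in\cQ$. Those selected by $\Ext^k$ are the
$s\in R$ such that $t\le s$ or $t^*\le s$ for all $t\in R$. These are maximal
in~$R$, since its elements are proper. So (a) and~(b) hold in both cases.
Finally, all the profiles containing an $s$ selected by $\Ext^k$ agree on~$R$. If
$G$ is $(k-1)$-connected there is therefore only one such profile in~$\cQ$, and
the step is extremal.
\end{proof}

\end{document}
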